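\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Liq}{\mathcal{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\Om}{\Omega}
\newcommand{\br}{\bar\rho}
\newcommand{\rn}{\rho_{\mathrm n}}
\newcommand{\rp}{\rho_{\mathrm p}}
\newcommand{\gp}{\gamma_{\mathrm p}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1:} {\it #2}}

\title{Convergence of the Skyrme--Hartree--Fock Energy\\ to the Liquid Drop Model}
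\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive Gamow's liquid drop model from a Hartree--Fock theory of Skyrme type for neutrons and protons. The nucleons occupy orthonormal orbitals, their kinetic energy is not approximated, and the nuclear forces are kept fixed as the number $A$ of nucleons grows. Throughout the interior of the parameter region in which uniform matter is the bulk ground state, we prove that the energy $\Gamma$-converges to the liquid drop energy, with a positive surface tension. As consequences we obtain the Bethe--Weizs\"acker mass formula with an error $o(A^{2/3})$, the spherical shape of heavy nuclei, and the exact threshold for their fission into equal balls. Outside that region the mass formula fails at leading order.
\end{abstract}

\section{Introduction}

Hartree--Fock theory with Skyrme forces is a standard microscopic model of the atomic nucleus (see \cite{Skyrme,VB}, and \cite{GL} for the mathematical setting). We study the energy
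\begin{equation}\label{SHF}
\E^\alpha(\gamma)=\int_{\R^3}\Big[\tau+F(\rho)+\kappa|\nabla\rho|^2\Big]dx+\frac\alpha2\iint\frac{\rp(x)\rp(y)-|\gp(x,y)|^2}{|x-y|}\,dx\,dy ,
\end{equation}
with $\kappa>0$ and $\alpha\ge0$. Here $\gamma=(\gamma_{\mathrm n},\gp)$ consists of the density matrices of the neutrons and the protons, which are operators on $L^2(\R^3;\mathbb C^2)$ with $0\le\gamma_q\le1$. If $\gamma_q=\sum_i\lambda_{qi}|u_{qi}\rangle\langle u_{qi}|$, then
\[
\rho_q=\sum_i\lambda_{qi}|u_{qi}|^2,\qquad \rho=(\rn,\rp),\qquad n=\rn+\rp,\qquad \tau=\sum_{q,i}\lambda_{qi}|\nabla u_{qi}|^2 .
\]
We write $\rho[\gamma]$, $\tau[\gamma]$ when necessary. We call $\gamma$ a \emph{state} if $n,\tau\in L^1$ and $\rho\in H^1$, and a \emph{Slater determinant} if in addition both $\gamma_q$ are projections. The ground state energy $E^\alpha(N,Z)$ is the infimum of $\E^\alpha$ over Slater determinants with ranks $N$ and $Z$, and $A=N+Z$. The model case for the nuclear interaction is
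\begin{equation}\label{SkF}
F(\rho)=-t_0n^2+t_3n^{2+\beta}+t_s(\rn-\rp)^2,\qquad t_0,t_3,t_s>0,\quad 0<\beta\le1 .
\end{equation}

The liquid drop model describes the same nucleus by a set $\Om\subset\R^3$ of given volume, with energy
\begin{equation}\label{LD}
\F(\Om)=\sigma\Per(\Om)+\lambda D(\One_\Om),\qquad D(v):=\frac12\iint\frac{v(x)v(y)}{|x-y|}\,dx\,dy
\end{equation}
(see \cite{CMT}). It is the basis of the Bethe--Weizs\"acker formula \cite{Weiz,BB} for nuclear masses,
\begin{equation}\label{BW}
E(N,Z)\approx-a_VA+a_SA^{2/3}+a_C\frac{Z^2}{A^{1/3}}+a_A\frac{(N-Z)^2}{A}.
\end{equation}

Minimizers of \eqref{LD} are now completely understood: Chodosh and Gianocca \cite{CG} proved that they are balls, and that they exist exactly up to the volume at which two balls become preferable. Much less is known about the origin of the model. In physics, \eqref{LD} and \eqref{BW} are extracted from \eqref{SHF} by formal semiclassical expansions \cite{BGH} or by computations on very large nuclei \cite{RBNV}. The closest rigorous result is due to Aguirre Salazar, Alama and Bronsard \cite{AAB}, who obtained \eqref{LD} as a $\Gamma$-limit of the Thomas--Fermi--Dirac--von Weizs\"acker (TFDW) energy under a sharp interface scaling of its coefficients; Deng, Hu and Luo \cite{DHL} have since proved convergence of the binding thresholds in that limit. The TFDW energy is a functional of one scalar function, in which the orbitals and the Pauli principle have already been replaced by a local approximation. Large-particle limits that start from orbitals, such as \cite{FLS,GLN}, concern the leading order of the energy, whereas the liquid drop appears at the next order. In this paper we derive \eqref{LD} and \eqref{BW} from \eqref{SHF}, with $F$ and $\kappa$ fixed. To our knowledge this is the first such derivation from a Hartree--Fock theory.

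A free Fermi gas with constant densities $\rho$ has kinetic energy density
\[
T(\rho)=\tfrac35(3\pi^2)^{2/3}\big(\rn^{5/3}+\rp^{5/3}\big),
\]
so $f:=T+F$ is the energy density of uniform matter. We make the following hypotheses.
\begin{enumerate}
\item[(H1)] $F\in C^2([0,\infty)^2)$, $F(0)=0$, $\nabla F(0)=0$, and for some constant $C$ we have $-C\le\nabla^2F\le C(1+|\rho|)$ and $F\ge|\rho|^2/C-C$.
\item[(H2)] There is a $C^1$ curve $\br_I=\bar n_I(\frac{1+I}2,\frac{1-I}2)$, with $\bar n_I>0$ and $I$ in an open interval $\I\subset(-1,1)$, along which the following hold. Both components of $\mu_I:=\nabla f(\br_I)$ are negative. The function $W_I(\rho):=f(\rho)-\mu_I\cdot\rho$ is nonnegative and vanishes only at $0$ and $\br_I$. The matrix $\nabla^2F(\br_I)$ is positive definite.
\end{enumerate}
Thus uniform matter of asymmetry $I$ saturates at the density $\br_I$, with energy per particle $e(I):=f(\br_I)/\bar n_I$. The last condition says that the Landau parameters $F_0,F_0'$ are positive. Corollary \ref{corBW} verifies (H1)--(H2) for \eqref{SkF} at the empirical saturation point.

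A liquid drop can only emerge if uniform matter is not beaten by some inhomogeneous arrangement, such as a crystal of clusters. To express this, we set
\[
g_I:=\tau+F(\rho)-\mu_I\cdot\rho+\kappa|\nabla\rho|^2,\qquad \G_I(\gamma):=\int_{\R^3}g_I\,dx ,
\]
and define the \emph{liquid region}
\[
\Liq:=\{(I,\kappa)\in\I\times(0,\infty)\ :\ \G_I(\gamma)\ge0\text{ for every state }\gamma\}.
\]
If $\gamma$ has traces $(N,Z)$ with $N-Z=IA$, then $\G_I(\gamma)=\E^0(\gamma)-e(I)A$.

We consider integers $N_k,Z_k$ and couplings $\alpha_k\ge0$ such that
\begin{equation}\label{regime}
A_k\to\infty,\qquad I_k:=\frac{N_k-Z_k}{A_k}=I+O(A_k^{-1/6}),\qquad \frac{\alpha_kZ_k^2}{R_k^3}\to\lambda\in[0,\infty),
\end{equation}
where $R_k:=(A_k/\bar n_{I_k})^{1/3}$, so that $(N_k,Z_k)=R_k^3\br_{I_k}$. The last condition keeps the Coulomb and surface energies comparable, as they are in real nuclei. For $I=0$, the second one allows the asymmetry term in \eqref{BW} to be of the same order. For states with traces $(N_k,Z_k)$ we put
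\[
\F_k(\gamma):=R_k^{-2}\big[\E^{\alpha_k}(\gamma)-e(I_k)A_k\big].
\]

\begin{Th}\label{Th1}
Assume {\rm(H1)--(H2)}. For each $I\in\I$, the point $(I,\kappa)$ is interior to $\Liq$ for all large $\kappa$. Let $(I,\kappa)$ be any interior point of $\Liq$, let $\sigma=\sigma(I,\kappa)\in(0,\infty)$ be given by \eqref{sigma} below, and assume \eqref{regime}. Then $\F_k$ $\Gamma$-converges to $\F$, in the following sense.
\begin{enumerate}
\item[(i)] (Compactness and Lower-bound) Let $\gamma_k$ be states with traces $(N_k,Z_k)$ and $\sup_k\F_k(\gamma_k)<\infty$, and put $v_k(x):=\rho[\gamma_k](R_kx)$. Along a subsequence there are at most countably many sets $\Om^i$ with $\sum_i|\Om^i|=1$, and points $y_k^i$ with $|y_k^i-y_k^j|\to\infty$ for $i\ne j$, such that
\[
v_k(\cdot+y_k^i)\to\br_I\One_{\Om^i}\ \text{ in }L^1_{loc}(\R^3),\qquad \sum_i\F(\Om^i)\le\liminf_{k\to\infty}\F_k(\gamma_k).
\]
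\item[(ii)] (Upper-bound) For every set $\Om$ of finite perimeter with $|\Om|=1$ there are Slater determinants $P_k$ with ranks $(N_k,Z_k)$ such that
\[
\rho[P_k](R_k\,\cdot)\to\br_I\One_\Om\ \text{ in }L^1(\R^3),\qquad \limsup_{k\to\infty}\F_k(P_k)\le\F(\Om).
\]
\end{enumerate}
\end{Th}

The thickness of the interface and the Fermi wavelength both stay of order one in this limit. There is therefore no semiclassical parameter at the surface, and $\sigma$ is defined by a problem for density matrices.

The pointwise Modica--Mortola inequality \cite{Modica}, on which \cite{AAB} rests, has no analogue here. The energy density $g_I$ has no sign, and the liquid phase is a gapless Fermi sea. We begin instead with a kinetic energy bound that is exact both in the vacuum and in the liquid. It combines the Berezin--Li--Yau inequality \cite{Berezin,LiYau} with a partition of unity in the values of the density, an idea of Seiringer and Solovej \cite{SS}; see \cite{Nam,FLLS} for related bounds. We then show that any state can be cut along a layer and closed up by a localized Fermi sea adapted to its own density. (Localized Fermi seas are also glued together in \cite{LLS}.) This turns the global inequality defining $\Liq$ into a local one, after which we can use the blow-up method of Fonseca and M\"uller \cite{FM}. Part (i) is proved in section 2.

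The natural recovery sequence is a mixed state. Lieb's principle \cite{Lieb} replaces mixed states by randomly chosen Slater determinants when the interaction is repulsive, which is not the case here. In section 3 we randomize inside narrow spectral windows of the density matrix, and show that this costs $o(A^{2/3})$.

\subsection*{On Minimizers}

Let $r_0:=(\frac43\pi\bar n_I)^{-1/3}$. The surface and Coulomb energies of a single ball are
\[
E_S:=4\pi r_0^2\sigma A^{2/3},\qquad E_C:=\frac{3\alpha Z^2}{5r_0A^{1/3}} .
\]
Under \eqref{regime} the ratio $E_C/E_S$ has a limit $X$. Set $X_*:=(2^{1/3}-1)/(1-2^{-2/3})\approx0.702$.

\begin{Th}\label{Th2}
Under the hypotheses of Theorem \ref{Th1},
\begin{equation}\label{mass}
E^{\alpha_k}(N_k,Z_k)=e(I_k)A_k+\min_{j\in\mathbb N}\big\{j^{1/3}E_S+j^{-2/3}E_C\big\}+o(A_k^{2/3}).
\end{equation}
Let $\gamma_k$ be states with traces $(N_k,Z_k)$ and energy at most $E^{\alpha_k}(N_k,Z_k)+o(A_k^{2/3})$. Then along a subsequence
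\[
\Big\|\rho[\gamma_k](R_k\,\cdot)-\br_I\sum_{i=1}^j\One_{B+y_k^i}\Big\|_{L^1(\R^3)}\to0 ,
\]
where $j$ minimizes $j^{1/3}+Xj^{-2/3}$, $B$ is a ball of volume $1/j$, and the points $y_k^i$ diverge from each other. In particular the nucleus is a single ball if $X<X_*$, and it splits into equal balls if $X>X_*$.
\end{Th}

For $I=0$ this gives the classical formula.

\begin{Cor}\label{corBW}
Let $F$ be as in \eqref{SkF}. Suppose that $\min_{n>0}f(\frac n2,\frac n2)/n=-a_V$ is negative and is attained at $\bar n_0$, and that $\epsilon_F:=(3\pi^2\bar n_0/2)^{2/3}$ satisfies
\begin{equation}\label{Landau}
5(1+\beta)a_V>(3-\beta)\epsilon_F .
\end{equation}
Then {\rm(H1)--(H2)} hold on an interval around $I=0$. Let $(0,\kappa)$ be interior to $\Liq$, as it is for all large $\kappa$. If $A\to\infty$ with $N-Z=O(A^{5/6})$ and $\limsup E_C/E_S\le X_*$, then
\[
E^\alpha(N,Z)=-a_VA+4\pi r_0^2\sigma A^{2/3}+\frac{3\alpha}{5r_0}\frac{Z^2}{A^{1/3}}+\Big(\frac{\epsilon_F}3+t_s\bar n_0\Big)\frac{(N-Z)^2}A+o(A^{2/3}).
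\]
\end{Cor}

With the empirical values $a_V\approx16$ MeV and $\epsilon_F\approx37$ MeV, \eqref{Landau} holds for $\frac13\le\beta\le1$. The next result shows that the range of parameters in Theorems \ref{Th1} and \ref{Th2} is optimal, up to the boundary of $\Liq$.

\begin{Th}\label{Th3}
Assume {\rm(H1)--(H2)} and \eqref{regime}, with $I\in\I$. If $(I,\kappa)\notin\Liq$, then
\[
\limsup_{k\to\infty}E^{\alpha_k}(N_k,Z_k)/A_k<e(I).
\]
\end{Th}

These results are proved in section 4. The functional \eqref{SHF} omits the effective mass and spin-orbit terms of the general Skyrme energy, as well as pairing. We do not decide whether the values of $\kappa$ fitted to experiment lie in $\Liq$, nor whether $E^\alpha(N,Z)$ is attained.

\section{Compactness and Lower Bound}

The letters $c,C$ denote positive constants that may change from line to line. A state is \emph{supported} in a set if $n=0$ almost everywhere outside it. We will use $|\nabla\rho_q|^2\le4\rho_q\tau$, and the identities
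\begin{equation}\label{IMS}
\rho[\varphi\gamma\varphi]=\varphi^2\rho,\qquad \tau[\varphi\gamma\varphi]=\varphi^2\tau+\varphi\nabla\varphi\cdot\nabla n+n|\nabla\varphi|^2 ,
\end{equation}
valid for real $\varphi\in L^\infty\cap H^1_{loc}$ with $n|\nabla\varphi|^2\in L^1$. For $J\in\I$ we introduce a double well energy of Cahn--Hilliard type,
\[
w_J(\rho):=\min\{|\rho|+|\rho|^2,\ |\rho-\br_J|^2\},\qquad b_J:=|\nabla\rho|^2+w_J(\rho).
\]

\begin{Lem}\label{kinetic}
Let $I\in\I$. There are $\kappa_0,c,C$ such that, for $J$ near $I$, $\kappa\ge\kappa_0$, every state, and every bounded Lipschitz function $\chi$ whose gradient has compact support,
\[
\int\chi^2g_J\ge c\int\chi^2b_J-C\int|\nabla\chi|^2(1+n).
\]
\end{Lem}

\begin{proof}
For $s\in[0,\infty)^2$ let $T_s(\rho):=T(s)+\nabla T(s)\cdot(\rho-s)$. Let $\varphi\in L^2$ be as in \eqref{IMS}. Since $\gamma_q\le1$, the momentum density of $\varphi\gamma_q\varphi$ is at most $2(2\pi)^{-3}\|\varphi\|_2^2$. Hence, with $p_q=(3\pi^2s_q)^{1/3}$,
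\[
\Tr(-\Delta-p_q^2)\varphi\gamma_q\varphi\ge-\frac{2\|\varphi\|_2^2}{(2\pi)^3}\int(p_q^2-|p|^2)_+\,dp=-\frac25p_q^2s_q\|\varphi\|_2^2 .
\]
Summing over $q$ gives the Berezin--Li--Yau inequality
\begin{equation}\label{BLY}
\int\tau[\varphi\gamma\varphi]\ge\int\varphi^2T_s(\rho).
\end{equation}
For $s=0$ this is trivial and does not require $\varphi\in L^2$.

We claim that there are finitely many relatively open sets $U_j$ covering $[0,\infty)^2$, and points $s_j$, such that for all $J$ near $I$,
\begin{equation}\label{cover}
T_{s_j}(\rho)+F(\rho)-\mu_J\cdot\rho\ge c\,w_J(\rho)\qquad\text{on }U_j .
\end{equation}
Let $U_0$ be a small disk around $\br_I$ and let $s_0=\br_J$. Since $W_J(\br_J)=0$, the left side equals $F(\rho)-F(\br_J)-\nabla F(\br_J)\cdot(\rho-\br_J)$, which is at least $c|\rho-\br_J|^2$ by (H2). Next let $U_1=\{|\rho|<\delta\}\cup\{|\rho|>1/\delta\}$ and $s_1=0$. For small $\delta$, \eqref{cover} follows from (H1) and the negativity of $\mu_J$. Each remaining point $s$ has $W_I(s)>0$, so \eqref{cover} holds on a small disk around $s$, bounded away from $0$, with $s_j=s$. These points form a compact set, and the claim follows.

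Choose smooth $\eta_j$ supported in $U_j$ with $\sum\eta_j^2=1$. Their gradients vanish for large $|\rho|$, so $n\sum_j|\nabla(\eta_j(\rho))|^2\le C|\nabla\rho|^2$. Put $\varphi_j=\chi\,\eta_j(\rho)$, which is in $L^2$ for $j\ne1$. By \eqref{BLY} and \eqref{IMS},
\[
\sum_j\int\varphi_j^2T_{s_j}(\rho)\le\int\Big[\chi^2\tau+\chi\nabla\chi\cdot\nabla n+n|\nabla\chi|^2+C\chi^2|\nabla\rho|^2\Big].
\]
We conclude from \eqref{cover} and $|\chi\nabla\chi\cdot\nabla n|\le\chi^2|\nabla\rho|^2+|\nabla\chi|^2$.
\end{proof}

Taking $\chi=1$ proves the first assertion of Theorem \ref{Th1}. For the rest of this section $(I,\kappa)$ is an interior point of $\Liq$, and $J$ ranges over a small neighborhood of $I$. Constants do not depend on $J$. There is $\kappa'<\kappa$ with $(J,\kappa')\in\Liq$ for all such $J$, and we may assume $\kappa_0>\kappa$. As $g_J$ is affine in $\kappa$, interpolation between $\kappa'$ and $\kappa_0$ gives
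\begin{equation}\label{coercive}
\G_J(\gamma)\ge c\int b_J .
\end{equation}
Lemma \ref{kinetic} also gives
\begin{equation}\label{weighted}
\int\chi^2(g_J+\kappa_0b_J)\ge-C\int|\nabla\chi|^2(1+n).
\end{equation}

Fix $h\in C_0^\infty((0,\infty)^2;[0,1])$ equal to $1$ near $\br_I$. The function $h(\rho)$ indicates where the liquid is. Considering separately $\rho$ near $0$, near $\br_I$, and elsewhere, we find
\begin{equation}\label{hbound}
|\nabla(h(\rho))|+|\nabla(h(\rho))|^2+h(\rho)(1-h(\rho))+|\rho-h(\rho)^2\br_J|^2\le Cb_J .
\end{equation}

Next we introduce the comparison states. For $s\in(0,\infty)^2$ let $\Pi^s$ be the Fermi sea, $\Pi_q^s=\One(-\Delta\le(3\pi^2s_q)^{2/3})$.

\begin{Def}
A \emph{pair} $(\gamma,\zeta)$ consists of a state $\gamma$ and a function $\zeta\in H^1_{loc}(\R^3;[0,1])$ such that $\gamma_q\le1-\zeta^2$ as operators.
\end{Def}

A pair represents the density matrix $\gamma+\zeta\Pi^s\zeta\le1$, which is a state when $\zeta$ has compact support. Its densities are
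\begin{equation}\label{pairdens}
\rho=\rho[\gamma]+\zeta^2s,\qquad \tau=\tau[\gamma]+\zeta^2T(s)+(s_{\mathrm n}+s_{\mathrm p})|\nabla\zeta|^2 .
\end{equation}
We denote by $g_J[\gamma,\zeta]$ the function $g_J$ formed from \eqref{pairdens} with $s=\br_J$. The part of $g_J[0,\zeta]$ without gradients is a Lipschitz function of $\zeta$ that vanishes at $0$ and $1$. Therefore
\begin{equation}\label{classical}
|g_J[0,\zeta]|\le C\big(|\nabla\zeta|^2+\zeta(1-\zeta)\big).
\end{equation}

Pairs can be patched together without error. Suppose that the states $\gamma^a$ are supported in disjoint cubes $Q^a$, and that $(\gamma^a,\zeta^a)$ are pairs. Suppose also that $\zeta^0\in H^1_{loc}(\R^3;[0,1])$ has the same boundary values on $\partial Q^a$ as $\zeta^a$. Let $\zeta=\zeta^a$ in $Q^a$ and $\zeta=\zeta^0$ elsewhere. Then $(\sum\gamma^a,\zeta)$ is a pair, because $\gamma_q^a\le\One_{Q^a}(1-\zeta^2)$. Its energy density is $g_J[\gamma^a,\zeta^a]$ in $Q^a$ and $g_J[0,\zeta^0]$ elsewhere.

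Let $\eta_0(t):=\min\{1,(\frac12-t)_+\}$ and $Q_L:=(-\frac L2,\frac L2)^3$. A \emph{competitor} in $Q_L$ is a pair with $\gamma$ supported in $Q_L$ and $\zeta=\eta_0(x_3)$ outside $Q_L$. The surface tension is
\begin{equation}\label{sigma}
\sigma(I,\kappa):=\inf\Big\{\frac1{L^2}\int_{Q_L}g_I[\gamma,\zeta]\ :\ L\ge1,\ (\gamma,\zeta)\text{ a competitor in }Q_L\Big\}.
\end{equation}
Since the energy is invariant under rigid motions, the position and orientation of the cube play no role.

\begin{Lem}\label{cell}
{\rm(a)} Let $(\gamma,\zeta)$ be a pair with $\gamma$ supported in a cube $Q$, and with $\zeta\equiv0$ or $\zeta\equiv1$ outside $Q$. Then $\int_Qg_J[\gamma,\zeta]\ge0$.

{\rm(b)} $0<\sigma<\infty$.
\end{Lem}

\begin{proof}
(a) In the first case the pair represents a state, and $(J,\kappa)\in\Liq$. In the second, we tile a cube $Q'$ with $j^3$ translates of $Q$ and patch copies of the pair into $\zeta^0=(1-\dist(\cdot,Q'))_+$. This produces a state, so by \eqref{classical} we have $0\le j^3\int_Qg_J[\gamma,\zeta]+O(j^2)$. Let $j\to\infty$.

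(b) The competitor $(0,\eta_0(x_3))$ shows that $\sigma<\infty$. Given any competitor in $Q_L$, let $\Sigma=(0,jL)^2$ and
\[
\zeta^0(x)=\eta_0(x_3)\,\eta_0(-x_3-2L)\,\big(1-\dist((x_1,x_2),\Sigma)\big)_+ .
\]
Patch in $j^2$ copies of the competitor along $\Sigma\times\{0\}$, and $j^2$ inverted copies along $\Sigma\times\{-2L\}$. On almost every vertical line through $\Sigma$, the function $h(\rho)$ goes from $0$ to $1$ and back. By \eqref{coercive} and \eqref{hbound},
\[
2j^2\int_{Q_L}g_I[\gamma,\zeta]+O(j)\ge c\int|\nabla(h(\rho))|\ge2cj^2L^2 ,
\]
where $c$ does not depend on $L$ or on the competitor. Hence $\sigma\ge c$.
\end{proof}

The next lemma converts an arbitrary state into a pair with prescribed boundary values. Its cost involves only the Cahn--Hilliard energy of the density in a layer.

\begin{Lem}\label{closing}
Let $\gamma$ be a state and $\ell\ge1$. Let $d:\R^3\to\R$ and $\eta^0:\R^3\to[0,1]$ be $1$-Lipschitz, with $S:=\{0<d<3\ell\}$ bounded. Put
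\[
\vartheta:=\tfrac\pi2\min\{1,(d/\ell-2)_+\},\qquad\chi:=\sin\vartheta .
\]
Then there is a pair $(\chi\gamma\chi,\zeta)$ with $\zeta=\eta^0$ on $\{d\le0\}$ and $\zeta=0$ on $\{d\ge3\ell\}$, such that
\[
\int_{\{d>0\}}g_J[\chi\gamma\chi,\zeta]\le\int\chi^2g_J+C\int_S\Big[b_J+\frac1{\ell^2}+\frac{|h(\rho)-\eta^0|}\ell+\One_{\{0<\eta^0<1\}}\Big].
\]
On the right, $g_J$, $b_J$ and $\rho$ refer to $\gamma$.
\end{Lem}

\begin{proof}
By averaging, there is an integer $0\le j<\ell$ for which $S_j:=\{j<d<j+1\}$ satisfies
\[
\int_{S_j}|h(\rho)-\eta^0|\le\ell^{-1}\int_S|h(\rho)-\eta^0| .
\]
Define
\[
\xi:=\min\{1,(d-j)_+\},\qquad\eta:=\xi h(\rho)+(1-\xi)\eta^0,\qquad\zeta:=\eta\cos\vartheta .
\]
Then $\chi\gamma_q\chi\le\chi^2\le1-\zeta^2$, so we have a pair. On $\{d\ge3\ell\}$ its energy density is $g_J$. On $\{0<d\le2\ell\}$ it is $g_J[0,\eta]$. By \eqref{classical} and \eqref{hbound}, this is at most
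\[
C\big(b_J+\One_{\{0<\eta^0<1\}}+\One_{S_j}|h(\rho)-\eta^0|\big).
\]

It remains to consider $\{2\ell<d<3\ell\}$, where $\eta=h(\rho)$. Let $\theta=\chi^2$, and let $\rho',n',\tau'$ be the densities of the pair $(0,\eta)$. By \eqref{hbound} and \eqref{classical},
\[
|\rho-\rho'|^2+|\nabla\rho'|^2+|g_J[0,\eta]|\le Cb_J .
\]
The pair $(\chi\gamma\chi,\zeta)$ has density $\theta\rho+(1-\theta)\rho'$. By \eqref{IMS} and \eqref{pairdens}, its kinetic density is
\[
\theta\tau+(1-\theta)\tau'+\tfrac12\nabla\theta\cdot\nabla(n-n')+|\nabla\vartheta|^2\big((1-\theta)n+\theta n'\big).
\]
The last two terms are at most $C(b_J+\ell^{-2})$, since $|\nabla\vartheta|\le\pi/(2\ell)$ and $n\le C(1+w_J)$. From $\nabla^2F\ge-C$ we get
\[
F(\theta\rho+(1-\theta)\rho')\le\theta F(\rho)+(1-\theta)F(\rho')+C|\rho-\rho'|^2 .
\]
Finally $|\nabla(\theta\rho+(1-\theta)\rho')|^2\le Cb_J$. Adding these bounds gives $g_J[\chi\gamma\chi,\zeta]\le\theta g_J+C(b_J+\ell^{-2})$ in this region.
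\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1} (i)]
We write $R=R_k$ and pass to subsequences without relabeling.

\step{1}{A priori bounds.}
The Coulomb term in \eqref{SHF} is nonnegative, so $\G_{I_k}(\gamma_k)\le CR^2$. By (H1), this implies $\int\tau\le CR^3$. By the Cauchy--Schwarz and Hardy inequalities,
\[
\frac12\iint\frac{|\gp(x,y)|^2}{|x-y|}\le\Big(Z_k\int\tau\Big)^{1/2}\le CR^3 .
\]
Since $\alpha_k=O(R^{-3})$, we obtain
\begin{equation}\label{Fk}
\F_k(\gamma_k)=R^{-2}\G_{I_k}(\gamma_k)+\alpha_kR^3D(v_{k,\mathrm p})+o(1).
\end{equation}
By (H2) and \eqref{regime}, we have $|\mu_{I_k}-\mu_I|\le CR^{-1/2}$ and
\begin{equation}\label{GD}
\begin{aligned}
(\mu_{I_k}-\mu_I)\cdot\br_{I_k}&=W_I(\br_{I_k})=O(R^{-1}),\\
(\mu_I-\mu_{I_k})\cdot\br_I&=W_{I_k}(\br_I)=O(R^{-1}).
\end{aligned}
\end{equation}
The first line shows that also $\G_I(\gamma_k)\le CR^2$. Thus $\int(b_I+b_{I_k})\le CR^2$, by \eqref{coercive}. For $u_k:=h(v_k)$, rescaling and \eqref{hbound} give
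\begin{equation}\label{uk}
\int|\nabla u_k|\le C,\qquad\int\Big[u_k(1-u_k)+|v_k-u_k^2\br_I|^2+w_I(v_k)\Big]\le\frac CR .
\end{equation}
Where $|v_k|$ is below a fixed small constant, $u_k=0$ and $|v_k|\le w_I(v_k)$. The complementary set has bounded measure. Hence $v_k-u_k^2\br_I\to0$ in $L^1$ as well. By the coarea formula there are levels $t_k\in(\frac13,\frac23)$ for which $\Om_k:=\{u_k>t_k\}$ has bounded perimeter. Then
\[
\|u_k-\One_{\Om_k}\|_1+\|v_k-\br_I\One_{\Om_k}\|_1\to0,\qquad|\Om_k|\to1 .
\]

\step{2}{Splitting.}
This step is standard; compare \cite{FL,AAB}. List unit lattice cubes exhausting $\Om_k$ so that the volumes $a_{k,1}\ge a_{k,2}\ge\dots$ of their intersections with $\Om_k$ decrease. At most three of these exceed $\frac12$, so the relative isoperimetric inequality gives $\sum_ja_{k,j}^{2/3}\le C$. Hence $a_{k,j}\le Cj^{-3/2}$. We may assume that $a_{k,j}\to a_j$, and then $\sum a_j=1$ by dominated convergence.

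We may also assume that, for any two indices, the difference of the centers of the cubes either diverges or is eventually constant. The second alternative is an equivalence relation. Let $y_k^i$ be the center of the first cube in the $i$-th class. By compactness in $BV$, $\Om_k-y_k^i$ converges locally to a set $\Om^i$ of finite perimeter. Then $1=\sum a_j\le\sum|\Om^i|\le1$. We discard those $\Om^i$ that are null sets. This proves the compactness statement.

\step{3}{The limiting energy measures.}
For bounded Lipschitz $\varphi$ set
\[
m_k^i(\varphi):=R^{-2}\int\varphi\Big(\frac xR-y_k^i\Big)g_{I_k}\,dx .
\]
Define $\nu_k^i$ in the same way with $b_I+b_{I_k}$ in place of $g_{I_k}$. These are bounded positive measures, and we may assume that they converge weakly-$*$ to finite measures $\nu^i$. Until Step 6 we fix $i$, drop it from the notation, and translate so that $y_k^i=0$.

By \eqref{weighted}, for each fixed $\chi$ as in Lemma \ref{kinetic} we have $(m_k+\kappa_0\nu_k)(\chi^2)\ge-O(R^{-1})$. Let $\varphi\ne0$ be Lipschitz with compact support, and take $\chi^2=2\|\varphi\|_\infty\pm\varphi$. Since $(m_k+\kappa_0\nu_k)(1)\le C$, we get
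\[
\limsup_{k\to\infty}|m_k(\varphi)|\le C\|\varphi\|_\infty .
\]
By a diagonal argument there is a finite signed measure $m$ with $m_k(\varphi)\to\int\varphi\,dm$ for all such $\varphi$.

Let $m_k'$ be defined like $m_k$, with $g_I$ in place of $g_{I_k}$. Then $m_k'-m_k$ has density
\[
R(\mu_{I_k}-\mu_I)\cdot v_k=R(\mu_{I_k}-\mu_I)\cdot(v_k-u_k^2\br_I)-RW_{I_k}(\br_I)u_k^2 ,
\]
which is bounded in $L^2$ by \eqref{uk} and \eqref{GD}. So we may assume that $m_k'$ converges in the same sense to a measure $m'$, and $m'-m$ is absolutely continuous with respect to Lebesgue measure.

\step{4}{Estimates on cubes.}
Fix a center and an orientation, and let $Q_r$ be the corresponding open cube of side $r$. Let $H$ be either $\emptyset$, or $\R^3$, or a half-space whose boundary passes through the center parallel to a face. Put $a_H(r):=\int_{\partial Q_r}|\One_\Om-\One_H|\,d\mathcal H^2$. We claim that for almost every $r$,
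\begin{align}
m(Q_r)&\ge-Ca_H(r)&&\text{if }H=\emptyset\text{ or }H=\R^3,\label{pure}\\
m'(Q_r)&\ge\sigma r^2-Ca_H(r)&&\text{if $H$ is a half-space},\label{flat}
\end{align}
with $C$ independent of the cube.

Use coordinates adapted to the cube, with $H=\{x_3<0\}$ in the last case. For $0<\delta<r/6$, apply Lemma \ref{closing} to $\gamma_k$ with $d(x)=Rr/2-|x|_\infty$ and $\ell=\delta R$. For \eqref{pure} take $J=I_k$ and $\eta^0=\One_H$. The left side in Lemma \ref{closing} is then nonnegative, by Lemma \ref{cell}(a). For \eqref{flat} take $J=I$ and $\eta^0=\eta_0(x_3)$. The left side is then at least $\sigma r^2R^2$, by \eqref{sigma}.

The function $\chi_\delta(x):=\chi(Rx)$ does not depend on $k$. Dividing by $R^2$ and letting $k\to\infty$, we find that $\int\chi_\delta^2\,dm$ in the first case, and $\int\chi_\delta^2\,dm'-\sigma r^2$ in the second, are at least
\[
-C\Big[\nu\big(\overline{Q_r}\setminus Q_{r-6\delta}\big)+\frac1\delta\int_{r-6\delta}^ra_H(t)\,dt+r\delta\Big].
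\]
As $\delta\to0$, $\chi_\delta^2\to\One_{Q_r}$ pointwise. The claim follows whenever $\nu(\partial Q_r)=0$ and $r$ is a Lebesgue point of $a_H$.

\step{5}{Blow-up.}
Let $\pi_\Om:=|\nabla\One_\Om|$ be the perimeter measure. We show that
\begin{equation}\label{local}
m\ge\sigma\pi_\Om .
\end{equation}
For almost every $r$, the restriction of $\One_\Om$ to $\partial Q_r$ is its inner trace. Let $\bar u$ be the mean of $\One_\Om$ on $Q_r$. The trace and Poincar\'e inequalities in $BV$ \cite{AFP} give
\[
\min\{a_\emptyset(r),a_{\R^3}(r)\}\le2\int_{\partial Q_r}|\One_\Om-\bar u|\,d\mathcal H^2\le C\pi_\Om(Q_r),
\]
with a constant independent of $r$ by scaling. By \eqref{pure}, $(m+C\pi_\Om)(Q_r)\ge0$ for every center and almost every $r$. By Fubini's theorem, for almost every $r$ the convolution of $m+C\pi_\Om$ with the normalized indicator of $Q_r$ is nonnegative. Letting $r\to0$ gives $m+C\pi_\Om\ge0$. Consequently
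\[
m=\omega\,\pi_\Om+m^s,\qquad m^s\ge0,\quad m^s\perp\pi_\Om .
\]
Since $\pi_\Om$ is singular with respect to Lebesgue measure, $\omega$ is also the density of $m'$ with respect to $\pi_\Om$.

Let $x$ be a point of the reduced boundary of $\Om$, let $H$ be the tangent half-space at $x$, and let $Q_r$ be cubes centered at $x$ and adapted to $H$. By the theorems of De Giorgi and Besicovitch \cite{AFP}, for $\pi_\Om$-almost every $x$,
\[
r^{-2}m'(Q_r)\to\omega(x),\qquad\int_0^ra_H(t)\,dt=2|(\Om\triangle H)\cap Q_r|=o(r^3).
\]
There are therefore $r_j\to0$ for which \eqref{flat} holds and $a_H(r_j)=o(r_j^2)$. This gives $\omega(x)\ge\sigma$, and proves \eqref{local}.

\step{6}{Summing over the pieces.}
Fix finitely many indices $i\le M$, and $t>0$. Apply Lemma \ref{closing} with
\[
J=I_k,\qquad d(x)=\min_{i\le M}|x-Ry_k^i|-Rt,\qquad\ell=R,\qquad\eta^0=0 .
\]
The resulting pair represents a state whose energy density vanishes on $\{d\le0\}$. As $(I_k,\kappa)\in\Liq$, we obtain
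\[
\liminf_{k\to\infty}R^{-2}\int\chi^2g_{I_k}\ge-C\sum_{i\le M}\big[\nu^i(\R^3\setminus B_t)+|\Om^i\setminus B_t|\big],
\]
and the right side tends to $0$ as $t\to\infty$. For large $k$ we have $1-\chi(Rx)^2=\sum_{i\le M}\varphi_t(x-y_k^i)$, where $\varphi_t\ge\One_{B_t}$ is a fixed Lipschitz function of compact support. By \eqref{local},
\[
\lim_{k\to\infty}R^{-2}\int(1-\chi^2)g_{I_k}=\sum_{i\le M}\int\varphi_t\,dm^i\ge\sigma\sum_{i\le M}\Per(\Om^i;B_t).
\]
We add these inequalities, and let $t\to\infty$ and then $M\to\infty$, to get
\[
\liminf_{k\to\infty}R^{-2}\G_{I_k}(\gamma_k)\ge\sigma\sum_i\Per(\Om^i).
\]
Finally $\alpha_kR^3\br_{I,\mathrm p}^{\,2}\to\lambda$, so Fatou's lemma gives $\liminf\alpha_kR^3D(v_{k,\mathrm p})\ge\lambda\sum_iD(\One_{\Om^i})$. In view of \eqref{Fk}, the proof is complete.
\end{proof}

\section{Upper Bound}

We need two lemmas, which hold for every $\kappa>0$, uniformly for $J$ in compact subsets of $\I$. The first one produces bounded densities.

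\begin{Lem}\label{smooth}
Let $\gamma$ be a state and $0<t\le1$. Let $\gamma^t$ be the average of the translates of $\gamma$ by vectors in $B_t$. Then $\gamma^t$ is a state with densities $\rho*\phi_t$ and $\tau*\phi_t$, where $\phi_t=\One_{B_t}/|B_t|$, and
\[
\G_J(\gamma^t)\le\G_J(\gamma)+Ct^2\|\nabla\rho\|_2^2 .
\]
\end{Lem}

\begin{proof}
The linear terms are unchanged and the gradient term decreases. The function $F+C|\rho|^2$ is convex, so by Jensen's inequality and Plancherel's theorem,
\[
\int F(\rho*\phi_t)-\int F(\rho)\le C\big(\|\rho\|_2^2-\|\rho*\phi_t\|_2^2\big)\le Ct^2\|\nabla\rho\|_2^2 .\qedhere
\]
\end{proof}

The second one replaces a mixed state by a Slater determinant.

\begin{Lem}\label{slater}
Let $R\ge2$. Let $\gamma$ be a state with integer traces $(N,Z)$, with $n,\tau\le\Lambda$, and supported in a bounded set $U$ with $|U|\le\Lambda R^3$. Then there is a Slater determinant $P$ with ranks $(N,Z)$ such that
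\[
\G_J(P)+\|\rho[P]-\rho\|_2^2\le\G_J(\gamma)+C_\Lambda\big(R^{15/8}+R^{7/8}\|\nabla\rho\|_2\big).
\]
\end{Lem}

\begin{proof}
The construction is done for each species separately, and we omit the index $q$. Constants may depend on $\Lambda$.

\step{1}{Rounding the spectrum.}
Let $\delta=R^{-5/4}$ and $K=\lceil4\delta^{-1}\log R\rceil\le CR^{3/2}$. For $0\le j<K$, let $E_j$ be the spectral projection of $\gamma$ on $(e^{-(j+1)\delta},e^{-j\delta}]$. Let $d_j$ be its rank, and let $r_j=\lfloor e^{-(j+1)\delta}d_j\rfloor$. Summing only over those $j$ with $r_j\ge1$, put
\[
\tilde\gamma:=\sum_j\frac{r_j}{d_j}E_j\le\gamma ,
\]
and write $\tilde\rho$ for its density. The tail $\gamma_0:=\gamma\One(\gamma\le R^{-4})$ is supported in $U$, so its momentum density is at most $CR^{-4}|U|$. Splitting the momenta at $|p|=R^{4/5}$, we get
\[
\Tr\gamma_0\le CR^{-1}R^{12/5}+R^{-8/5}\int\tau\le CR^{7/5}.
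\]
Therefore
\begin{equation}\label{lost}
\Tr(\gamma-\tilde\gamma)\le\delta\Tr\gamma+K+\Tr\gamma_0\le CR^{7/4}.
\end{equation}
The operator $\gamma-\tilde\gamma$ is nonnegative and its densities are at most $\Lambda$. Hence $|\nabla(\rho-\tilde\rho)|^2\le4\Lambda(\rho-\tilde\rho)$, and $\|\rho-\tilde\rho\|_{H^1}^2\le CR^{7/4}$. The kinetic energy has decreased and $F$ is Lipschitz on bounded sets, so
\begin{equation}\label{round}
\G_J(\tilde\gamma)+2\|\tilde\rho-\rho\|_2^2\le\G_J(\gamma)+C\big(R^{7/4}+R^{7/8}\|\nabla\rho\|_2\big).
\end{equation}

\step{2}{Random subspaces.}
Choose independently, for each $j$, a uniformly distributed projection $P_j\le E_j$ of rank $r_j$. Then $P':=\sum P_j$ is a projection, its rank $\Tr\tilde\gamma$ is not random, and $\EE P'=\tilde\gamma$. Let $z:=\rho[P']-\tilde\rho$.

Let $P$ be a uniformly distributed projection of rank $r\ge1$ in $\mathbb C^d$, $d\ge2$, and let $M$ be Hermitian with traceless part $M_0$. The unitary group acts irreducibly on the $(d^2-1)$-dimensional space of traceless Hermitian matrices, and $\Tr(P-r/d)^2=r(d-r)/d$. Thus
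\[
\operatorname{Var}\Tr(MP)=\frac{r(d-r)}{d(d^2-1)}\Tr M_0^2\le\frac r{d^2}\Tr M^2 .
\]
For $d=1$ the variance is zero. Let $u_a$ be an orthonormal basis of the range of $E_j$, and let $M_x$ be the Gram matrix of the vectors $u_a(x)\in\mathbb C^2$. Then $\rho[P_j](x)=\Tr(M_xP_j)$, and
\[
M_x\ge0,\qquad\Tr M_x=\rho[E_j](x),\qquad\sum_{l=1}^3\Tr(\partial_lM_x)^2\le4\rho[E_j](x)\,\tau[E_j](x).
\]
Since $(r_j/d_j)E_j\le\gamma$ and $\int\rho[E_j]=d_j$, independence gives
\begin{equation}\label{var}
\EE\|z\|_{H^1}^2\le\sum_j\frac{r_j}{d_j^2}\int\rho[E_j]\big(\rho[E_j]+4\tau[E_j]\big)\le5\Lambda K\le CR^{3/2}.
\end{equation}

We also need a higher moment. Each $P_j$ is a sum of $r_j$ projections on unit vectors $\psi$, each of which is uniformly distributed on the sphere of $\mathbb C^{d_j}$. A coordinate of $\psi$ satisfies $\EE|\psi_1|^{12}\le6!\,d_j^{-6}$. Diagonalizing $M_x$ and using Minkowski's inequality, we find $(\EE\,\rho[P'](x)^6)^{1/6}\le C\tilde\rho(x)$. Hence $\EE\|z\|_6^6\le CR^3$, and by H\"older's inequality and \eqref{var},
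\[
\EE\|z\|_3^3\le\big(\EE\|z\|_2^2\big)^{3/4}\big(\EE\|z\|_6^6\big)^{1/4}\le CR^{15/8}.
\]

\step{3}{Conclusion.}
By (H1), $F(\tilde\rho+z)\le F(\tilde\rho)+\nabla F(\tilde\rho)\cdot z+C(|z|^2+|z|^3)$. All terms linear in $P'-\tilde\gamma$ have expectation zero, so
\[
\EE\big[\G_J(P')+2\|z\|_2^2\big]\le\G_J(\tilde\gamma)+CR^{15/8}.
\]
Fix a realization for which the bracket does not exceed its expectation. By \eqref{lost}, at most $CR^{7/4}$ orbitals are missing. We add that many smooth orbitals, with supports disjoint from each other and from $U$. Dilating them makes their contributions to $\int\tau$, $\int F$ and $\|\rho\|_{H^1}^2$ as small as we wish. The term $-\mu_J\cdot\rho$ contributes at most $CR^{7/4}$. Together with \eqref{round}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1} (ii)]
Sets of finite perimeter and volume one can be approximated in $L^1$, with convergence of the perimeters, by bounded polyhedra of volume one \cite{Maggi}. The Coulomb energy converges as well. By a diagonal argument it suffices to treat a polyhedron $\Om$, and to allow an arbitrarily small error in the energy.

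Let $\delta>0$. Fix a competitor in some cube $Q_L$ with energy at most $(\sigma+\delta)L^2$. Write $R=R_k$, let $d$ be the signed distance to $\partial(R\Om)$, negative inside, and let $\zeta^0=\eta_0(d)$. On each face of $R\Om$ we place a square array of disjoint cubes of side $L$, bisected by that face. We keep those whose distance to all other faces exceeds $L$. There are $(\Per(\Om)+o(1))R^2/L^2$ such cubes, and they cover $\{|d|<\frac12\}$ up to a set of volume $o(R^2)$. In each of them $\zeta^0$ is the flat profile, so we can patch in a copy of the competitor. Call the resulting pair $(\gamma,\zeta)$.

We have $\int\zeta^2=R^3+O(R^2)$ and $\int\rho[\gamma]=O(R^2)$. Define $s_k$ by
\[
\int\rho[\gamma]+s_k\int\zeta^2=(N_k,Z_k),\qquad\text{so that}\quad s_k=\br_{I_k}+O(R^{-1}).
\]
The state $\Gamma_k:=\gamma+\zeta\Pi^{s_k}\zeta$ has traces $(N_k,Z_k)$. We estimate $\G_{I_k}(\Gamma_k)$ in three regions. All the cubes carry the same energy, which converges to that of the competitor because $s_k\to\br_I$ and $\mu_{I_k}\to\mu_I$. On the uncovered part of $\{|d|<\frac12\}$ the energy density is bounded. On the rest of $R\Om$ it equals $W_{I_k}(s_k)=O(R^{-2})$. Elsewhere it vanishes. Hence
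\[
\G_{I_k}(\Gamma_k)\le(\sigma+\delta)\Per(\Om)R^2+o(R^2).
\]

By construction $\|\nabla\rho[\Gamma_k]\|_2^2\le C'R^2$, and the integrals of $n$ and $\tau$ over unit balls are at most $C'$. Here $C'$ depends on the competitor and on $\Om$, but not on $k$. By Lemma \ref{smooth}, we may fix $t>0$ so that passing to $\Gamma_k^t$ costs at most $\delta R^2$. Lemma \ref{slater} applies to $\Gamma_k^t$ with $\Lambda$ independent of $k$. It yields Slater determinants $P_k$ with
\[
\G_{I_k}(P_k)+\|\rho[P_k]-\rho[\Gamma_k^t]\|_2^2\le\big[(\sigma+\delta)\Per(\Om)+\delta+o(1)\big]R^2 .
\]

Since $\G_{I_k}(P_k)\ge0$, the second term on the left is $O(R^2)$. Therefore $\rho[P_k](R\,\cdot)\to\br_I\One_\Om$ in $L^2$. The integrals converge too, so the convergence holds in $L^1$, and hence in $L^{6/5}$. By the Hardy--Littlewood--Sobolev inequality, $R^{-2}\alpha_kD(\rp[P_k])\to\lambda D(\One_\Om)$. The exchange term is nonpositive, and we conclude that
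\[
\limsup_{k\to\infty}\F_k(P_k)\le\F(\Om)+\delta(\Per(\Om)+1).\qedhere
\]
\end{proof}

\section{Minimizers}

Let $e_{LD}(v):=\inf\{\F(\Om):|\Om|=v\}$. We use three known facts, which for $\lambda=0$ follow from the isoperimetric inequality.
\begin{enumerate}
\item[(a)] The function $e_{LD}$ is subadditive (see \cite{FL}). Since $e_{LD}(v)\to0$ as $v\to0$, it is countably subadditive.
\item[(b)] There is a finite family of sets of total volume $1$ and total energy $e_{LD}(1)$ \cite[Section 4]{KMN}.
\item[(c)] Every set which attains $e_{LD}(v)$ is a ball \cite[Theorem 1.1]{CG}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{Th2}]
By Theorem \ref{Th1} and (a),
\[
R_k^{-2}\big[E^{\alpha_k}(N_k,Z_k)-e(I_k)A_k\big]\to e_{LD}(1).
\]
Moreover, the family $\{\Om^i\}$ produced by any sequence $\gamma_k$ as in the statement has total volume $1$ and total energy $e_{LD}(1)$. In any such family, each $\Om^i$ attains $e_{LD}(|\Om^i|)$ by (a), and so is a ball by (c).

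These balls have equal volumes. This is known (see \cite{CP} and the references in \cite{DHL}), and the argument is short. The energy of a ball of volume $v$ is a fixed multiple of $\phi(v)=v^{2/3}+Xv^{5/3}$. Suppose that two of the volumes are $a^3\ne b^3$. By (a), moving volume from one ball to the other cannot lower the energy. Thus $\phi'(a^3)=\phi'(b^3)$, that is, $5Xab(a+b)=2$. But then
\[
9\big(\phi''(a^3)+\phi''(b^3)\big)=-2(a^{-2}-b^{-2})^2<0,
\]
a contradiction.

The family therefore consists of $j$ balls of volume $1/j$. The same applies to the family in (b), so $e_{LD}(1)$ is the least energy of such a configuration. Multiplying by $R_k^2$ gives \eqref{mass}. The local convergence in Theorem \ref{Th1} (i) accounts for all the mass, so it improves to the stated convergence in $L^1(\R^3)$. Finally, $t\mapsto t^{1/3}+Xt^{-2/3}$ has at most one critical point, which is a minimum, and it takes the same value at $1$ and $2$ exactly when $X=X_*$. This gives the last assertion.
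\end{proof}

\begin{proof}[Proof of Corollary \ref{corBW}]
Hypothesis (H1) is clear. The derivative of $f(\frac n2,\frac n2)/n$ has the form $c_1n^{-1/3}-t_0+c_2n^\beta$ with $c_1,c_2>0$. It has at most two zeros and is positive near $n=0$, so $\bar n_0$ is unique. For fixed $n$, the function $f$ is minimal only at $\rn=\rp$. Hence $\mu_0=(-a_V,-a_V)$, and $W_0=f+a_Vn$ is nonnegative and vanishes only at $0$ and $\br_0$. Outside any neighborhood of $\br_0$ we have $W_0\ge c|\rho|$.

The value and the derivative at $\bar n_0$ give
\[
\tfrac35\epsilon_F-t_0\bar n_0+t_3\bar n_0^{1+\beta}=-a_V,\qquad\tfrac25\epsilon_F-t_0\bar n_0+(1+\beta)t_3\bar n_0^{1+\beta}=0 .
\]
Eliminating $t_0$ and $t_3$, we find
\[
\bar n_0\,\frac{d^2}{dn^2}F\big(\tfrac n2,\tfrac n2\big)\Big|_{n=\bar n_0}=(1+\beta)a_V-\frac{3-\beta}5\epsilon_F .
\]
So \eqref{Landau} and $t_s>0$ imply $\nabla^2F(\br_0)>0$.

By the implicit function theorem, for small $I$ the function $n\mapsto f(\frac{1+I}2n,\frac{1-I}2n)/n$ has a critical point $\bar n_I$ near $\bar n_0$, which is smooth and even in $I$. Criticality means that $W_I(\br_I)=0$. On a fixed disk around $\br_0$, $W_I$ is strictly convex and has its minimum at $\br_I$. Outside this disk $W_I\ge W_0-C|I||\rho|\ge c|\rho|$. This proves (H2) for small $I$.

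Expanding in $I$, and using that $\bar n_0$ is critical, we get
\[
e(I)=-a_V+\Big(\frac{\epsilon_F}3+t_s\bar n_0\Big)I^2+O(I^4).
\]
Since $A_kI_k^4=O(A_k^{1/3})$, the formula follows from \eqref{mass}, applied along subsequences on which $E_C/E_S$ converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th3}]
Let $\gamma^*$ be a state with $\G_I(\gamma^*)<0$. Cutting it off at a large radius by \eqref{IMS}, and then using Lemma \ref{smooth}, we may assume that it has compact support and bounded densities $n,\tau$.

Fix a small $\theta>0$ and write $R=R_k$. Let $\zeta=\eta_0(|x|-(3/4\pi)^{1/3}R)$. Let $\gamma$ be the sum of $\lfloor\theta R^3\rfloor$ translates of $\gamma^*$, with supports disjoint from each other and from that of $\zeta$. Choose $s_k$ so that $\Gamma_k=\gamma+\zeta\Pi^{s_k}\zeta$ has traces $(N_k,Z_k)$. Then $s_k=\br_I+O(\theta)+o(1)$, and so $W_I(s_k)\le C\theta^2+o(1)$. Hence
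\[
\G_I(\Gamma_k)\le\big[\theta\,\G_I(\gamma^*)+C\theta^2+o(1)\big]R^3\le-cR^3
\]
for a suitable $\theta$ and large $k$.

As $\|\nabla\rho[\Gamma_k]\|_2\le CR^{3/2}$, the error in Lemma \ref{slater} is $o(R^3)$. We obtain Slater determinants $P_k$ with $\G_I(P_k)\le-cR^3$. By (H1) we have $\G_I(P_k)\ge-CA_k$, so the lemma also gives $\|\rho[P_k]\|_2^2\le CR^3$. By the Hardy--Littlewood--Sobolev inequality, the Coulomb energy of $P_k$ is at most
\[
C\alpha_k\|\rho[P_k]\|_1^{4/3}\|\rho[P_k]\|_2^{2/3}=O(R^2).
\]
Since $\mu_I\cdot(N_k,Z_k)=(e(I)+o(1))A_k$, we conclude that $\E^{\alpha_k}(P_k)\le(e(I)-c)A_k$ for large $k$.
\end{proof}

\end{document}
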